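\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{ntt}[equation]{}

\newcommand{\un}{\mathbf{1}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\Mot}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\DM}{\mathrm{DM}_{gm}}
\newcommand{\DQM}{\mathrm{DQM}}
\newcommand{\DRM}{\mathrm{DRM}}
\newcommand{\Chow}{\mathrm{Chow}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Stab}{Stab}
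\DeclareMathOperator{\Cone}{Cone}

\title[Invertible motives, quadrics, and norm varieties]
{Invertible motives, quadrics, and norm varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Picard group of the tensor triangulated category generated by the motives of
quadrics modulo $2$. It is free on the Tate twist, the shift, and one element for every non-Tate
indecomposable summand of the motive of a quadric, taken up to twist. For an odd prime $p$ we attach
an invertible motive to every pure symbol modulo $p$. Together with the Tate twist and the shift,
these motives form a basis of the Picard group of the category generated by all Rost motives.
\end{abstract}

\maketitle

\section{Introduction}

The tensor invertible objects of Voevodsky's category $\DM(k)$ are the motivic counterparts of
spheres. The Tate motives are the obvious ones, and quadratic forms supply many others. Following
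work of Hu \cite{Hu05}, Bachmann proved that the reduced motive of every smooth affine quadric is
invertible \cite{Ba17}. For this he introduced the category $\DQM(k)$ generated by the motives of
quadrics modulo $2$, and he embedded its Picard group into a large product of copies of $\zz$.
Vishik then found all relations among affine quadrics \cite{Vi19}; see also \cite{BV18}.

These results bound $\Pic\DQM(k)$ from below and from above. To our knowledge, the group itself has
not been determined. In Section~\ref{secquad} we prove that over every perfect field of characteristic
different from $2$
$$\Pic\DQM(k)=\zz\cdot\un(1)\oplus\zz\cdot\un[1]\oplus\bigoplus_U\zz\cdot L_U,$$
where $U$ runs through the non-Tate indecomposable summands of motives of projective quadrics, up to
Tate twist (Theorem~\ref{tquad}). Thus every single summand gives an invertible motive, and there are
no further generators.

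Modulo an odd prime $p$ the motives of quadrics are Artin--Tate. The natural substitute for a Pfister
quadric is a norm variety, but its reduced Rost motive has rank $p-1$ and is not invertible. In
Section~\ref{secrost} we show that a complex made of \emph{two} copies of the Rost motive and one Tate
motive is invertible. This attaches an invertible motive $L_\alpha$ to every non-zero pure symbol
$\alpha$ of degree at least $2$. We prove that the $L_\alpha$, with $\alpha$ taken up to a scalar,
complete $\un(1)$ and $\un[1]$ to a basis of the Picard group of the category generated by all Rost
motives (Theorem~\ref{trost}). Here $k$ has characteristic $0$ and contains the $p$-th roots of unity.

Both answers follow a pattern familiar from finite groups.

$\bullet$ The homotopy representations of a finite group are studied through the dimensions of
their fixed point sets \cite{DP82}. For a $p$-group these dimensions can jump only at those
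subgroups whose Weyl group has \emph{periodic} cohomology.

$\bullet$ The invertible complexes of permutation modules over a $p$-group are classified by the
same kind of dimension functions \cite{Mi25}.

$\bullet$ The invertible objects of the stable module category of an abelian $p$-group are the
\emph{Heller shifts} of the trivial module \cite{Da78}.

\medskip

In our situation subgroups are replaced by Karpenko's upper motives \cite{Ka10}, \cite{Ka13}. Fixed
points are replaced by the functors of \cite{Ba17}, which we define through numerical equivalence,
as in \cite{Vi22}. The role of the Weyl group is played by a finite-dimensional Hopf algebra $A_U$,
which we attach to an upper motive $U$ in Section~\ref{sechopf}. For varieties of Borel subgroups
a Hopf algebra with a similar role was introduced in \cite{PS21}.

In Section~\ref{secmin} we study minimal weight complexes. They show that the degree of an invertible
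motive can start to jump at $U$ only if $A_U$ has periodic cohomology. In Section~\ref{secheller} we
lift Heller shifts over $A_U$ to operations on motives. Together with Dade's theorem, this allows us
to make a motive invertible by correcting it at one upper motive after another. The general
classification is Theorem~\ref{tmain} in Section~\ref{secpic}.

We do not compute the Picard group of the whole category $\DM(k)$, and we do not decide whether
Vishik's subgroup of $\Pic\DQM(k)$ can be proper. Invertible objects of a different kind, which live
in the category of Morava motives and depend additively on a class in Milnor $K$-theory modulo $2$,
are constructed in \cite{LS25}.

\section{Definitions and notation}

\begin{ntt}[Motives]
Let $k$ be a perfect field, let $p$ be a prime different from its characteristic, and put
$\ff=\zz/p$. All motives have coefficients in $\ff$. We write $\Chow(k)$ for the category of
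covariant Chow motives, see \cite{EKM}. It is a full subcategory of the rigid tensor triangulated
category $\DM(k)$. The motive of a variety $X$ is denoted by $\Mot(X)$, the unit object by $\un$,
and the dual of $M$ by $M^\vee$. We put $M\{i\}=M(i)[2i]$. A finite direct sum of motives $\un\{i\}$
is called \emph{split}. The group of isomorphism classes of invertible objects of a tensor
category is denoted by $\Pic$.
\end{ntt}

\begin{ntt}[Weight complexes]
Complexes are indexed homologically, so $M[s]$ sits in degree $s$. We use Bondarko's weight complex
functor
$$t\colon\DM(k)\to K^b(\Chow(k)),$$
see \cite{Bo10}, \cite{Bo11}. It is exact, it is the identity on Chow motives, and it is a tensor
functor (\cite{Ba17}, \cite{Ao20}). It detects weights, which gives the following two properties.

(W1) If $t(P)$ is isomorphic to a Chow motive $M$, then $P\simeq M$.

(W2) If $t(P)$ is isomorphic to a complex vanishing in degrees $<s$ and $N$ is a Chow motive, then
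every morphism $N[s]\to t(P)$ comes from a morphism $N[s]\to P$.

Indeed, in (W2) there is a weight decomposition $M[s]\to P\to P'$ in which $M$ is a Chow motive and
$t(P')$ can be taken in degrees $>s$. Hence the given morphism factors through $M[s]$.
\end{ntt}

\begin{ntt}[Numerical realizations]\label{nnum}
For a field extension $E/k$ and a Chow motive $M$, let $\Phi_E(M)$ be the image of $M_E$ in the
category of motives over $E$ modulo numerical equivalence with coefficients in $\ff$. This is a tensor
functor. If a smooth projective variety $Y$ over $E$ has no zero-cycle of degree prime to $p$, then
$Y\times Y$ has none either, and so the numerical motive of $Y$ is zero.

The split numerical motives form a category equivalent to that of finite-dimensional graded
vector spaces over $\ff$, with the symmetry having no signs. When $\Phi_E(M)$ is split, we regard it
as the graded space with components $\Phi_E(M)_i=\Hom(\un\{i\},\Phi_E(M))$.
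A morphism of motives and the induced linear map are often denoted by the same letter.
\end{ntt}

\begin{ntt}[Upper motives]\label{nupper}
Let $X$ be a smooth projective irreducible variety over $k$, and let $l$ be its field of constants.
Take a projector of multiplicity $1$ on the $l$-variety $X$. Regarded over $k$, it defines a summand
$U$ of $\Mot(X)$. We call $U$ an \emph{upper motive} if, in addition, every endomorphism of $U$
is nilpotent or invertible. We fix $X$ for every such $U$ and put $\Phi_U=\Phi_{k(X)}$. The unit
is an upper motive with $\Phi_\un=\Phi_k$.

The structure morphism of $X$ restricts to a morphism $\ep\colon U\to\un$, which spans
$\Hom(U,\un)$. If $a\in\End(U)$ and $\ep a\ne0$, then $\ep a^n\ne0$ for all $n$. Therefore
\begin{equation}\label{finv}
\text{every $a\in\End(U)$ with $\ep a\neq 0$ is invertible.}
\end{equation}
The diagonal of $X$ induces a morphism $\delta\colon U\to U\otimes U$ with $(\ep\otimes1)\delta=\id$.
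\end{ntt}

\begin{ntt}[Admissible categories]
Consider full subcategories $\CC$ of $\Chow(k)$ which contain all $\un\{i\}$ and are closed under direct
sums, direct summands, tensor products and duals. We call $\CC$ \emph{admissible} if the following holds.

(A1) Every object of $\CC$ is a finite direct sum of Tate twists of upper motives.

(A2) The motive $\Phi_E(M)$ is split for all $M\in\CC$ and all $E/k$.

(A3) Every object lies in a subcategory of $\CC$ with the same closure properties which contains only
finitely many upper motives up to isomorphism.

By (A1) the Krull--Schmidt theorem holds in $\CC$. Let $\DD(\CC)$ be the thick subcategory of $\DM(k)$
generated by $\CC$. It is closed under tensor products and duals. Since $K^b(\CC)$ is idempotent
complete, $t$ maps $\DD(\CC)$ to $K^b(\CC)$. For $L\in\DD(\CC)$ we abbreviate $\Phi_E(t(L))$
to $\Phi_E(L)$.
\end{ntt}

\begin{ntt}[Stable categories]
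Let $A$ be a finite-dimensional graded cocommutative Hopf algebra over $\ff$ which is local as an
algebra. Then $A$ is a Frobenius algebra with one-dimensional socle. All modules are finite-dimensional
graded right modules. The quotient $\Stab(A)$ of $D^b(A)$ by the bounded complexes of free modules
is the category of modules modulo free ones \cite{Ri89}. In this category $M[-1]$ is the Heller shift
$\Omega M$, that is, the kernel of a projective cover of $M$.
\end{ntt}

\section{The Hopf algebra of an upper motive}\label{sechopf}

Let $U$ be an upper motive with variety $X$. Put $K=k(X)$ and $\Phi=\Phi_U$, and assume that
$\Phi(U)$ is split. The letters $N,N'$ denote Chow motives whose images under $\Phi$ are split.

The projector defining $U$ respects the decomposition of $X_K$ into irreducible components
$X_\gamma$ and has multiplicity $1$ on each of them. So $U_K=\bigoplus U_\gamma$, and $\delta$ maps
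$U_\gamma$ to $U_\gamma\otimes U_\gamma$. The space $\Phi(U_\gamma)$ has no components of negative degree.
If it is non-zero, then $X_\gamma$ has a zero-cycle of degree prime to $p$, and $\Phi(U_\gamma)_0$ is spanned
by an element $e_\gamma$ with $\ep(e_\gamma)=1$. From $(\ep\otimes1)\delta=\id$ we get
\begin{equation}\label{fdelta}
\delta(x)-e_\gamma\otimes x\in\Phi(U)_{>0}\otimes\Phi(U)_{<i}\qquad\text{for }x\in\Phi(U_\gamma)_i.
\end{equation}
The generic point $\eta\in X(K)$ projects to one of the $e_\gamma$, which we denote by $e$.

\begin{lem}\label{llift}
For every $x\in\Phi(N)_j$ and every $e_\gamma$ there is a morphism $f\colon U\{j\}\to N$ over $k$
with $f(e_\gamma)=x$. If $x\ne0$, there is also a morphism $g\colon U\otimes N\to\un\{j\}$ over $k$
with $g(e_\gamma\otimes x)=1$.
\end{lem}
\begin{proof}
Restriction of cycles to the generic fiber over $X$ is surjective. Hence there is
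$f'\colon\Mot(X)\{j\}\to N$ with $f'(\eta)=x$. Let $f$ be its restriction to $U\{j\}$. For any
$\lambda\colon N_K\to\un\{j\}$ the morphism $\lambda f'$ is a linear combination of the fundamental
classes of the $X_\gamma$, so it takes the same value on $\eta$ and on $e$. Thus $f(e)=x$.

In particular, there is $a\in\End(U)$ with $a(e)=e_\gamma$. It is invertible by \eqref{finv}, and
$fa^{-1}$ sends $e_\gamma$ to $x$. The second claim is the first one applied to $N^\vee$.
\end{proof}

\begin{prop}\label{pinj}
If a morphism $f\colon U\{j\}\to N$ over $k$ satisfies $f(e)=0$ in $\Phi(N)$, then $\Phi(f)=0$.
\end{prop}
\begin{proof}
We show first that $\Phi(\lambda)=0$ for every $\lambda\colon U\to\un\{i\}$ with $i>0$. Otherwise
$\lambda(x)=1$ for some $x\in\Phi(U)_i$. Choose $a\colon U\{i\}\to U$ with $a(e)=x$, and put
$b=(1\otimes\lambda)\delta\colon U\to U\{i\}$. Then $\ep ba=\lambda a\ne0$, so $ba$ is invertible by
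\eqref{finv}. Hence $U\{i\}$ is a summand of $U$. This is impossible, since $\Phi(U)$ is non-zero and
finite-dimensional.

Suppose now that $\Phi(f)\ne0$, and let $i$ be minimal with $f(\Phi(U)_i)\ne0$. Take
$x\in\Phi(U_\gamma)_i$ with $f(x)\ne0$. By Lemma~\ref{llift} there is
$g\colon U\otimes N\to\un\{i+j\}$ with $g(e_\gamma\otimes f(x))=1$. Up to a twist,
$\lambda=g(1\otimes f)\delta$ is a morphism $U\to\un\{i\}$. By \eqref{fdelta} and the choice of $i$
we have $\lambda(x)=1$. So $i=0$, and $\lambda$ is a non-zero multiple of $\ep$. But
$\lambda(e)=g(e\otimes f(e))=0$, a contradiction.
\end{proof}

Let $A=A_U$ be the image of the graded ring $\bigoplus_j\Hom(U\{j\},U)$ in $\End(\Phi(U))$. By
Lemma~\ref{llift} and Proposition~\ref{pinj} the map $a\mapsto a(e)$ identifies $A$ with $\Phi(U)$.
So $A$ is non-negatively graded. It is local, because $A_0$ is a quotient of $\End(U)$.

For $x\in\Phi(N)_j$ choose $f\colon U\{j\}\to N$ with $f(e)=x$ and put
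$$x\cdot a=f(a(e)),\qquad a\in A.$$
By Proposition~\ref{pinj} this does not depend on $f$. In this way $\Phi(N)$ becomes a right
$A$-module, and all morphisms defined over $k$ become $A$-linear. The module $\Phi(U)$ is free
with basis $e$.

\begin{prop}\label{phopf}
The map $\delta\colon A\to A\otimes A$ makes $A$ a cocommutative Hopf algebra, and $\Phi(N\otimes N')$ is
the tensor product of the $A$-modules $\Phi(N)$ and $\Phi(N')$. The component $A_0$ is the group
algebra of the group formed by the $e_\gamma$.
\end{prop}
\begin{proof}
The map $\delta$ is $A$-linear and $\delta(e)=e\otimes e$. Thus $(e\otimes e)\cdot a=\delta(a)$, which
we write as $\sum a'\otimes a''$. Let $x=f(e)$ and $x'=f'(e)$. Applying $f\otimes f'$, we obtain
$$(x\otimes x')\cdot a=\sum x\cdot a'\otimes x'\cdot a''.$$
For $N=N'=U$ this shows that $\delta$ is multiplicative. Computing $(e\otimes e\otimes e)\cdot a$ in
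two ways gives coassociativity. The symmetry of $U\otimes U$ is $A$-linear and fixes $e\otimes e$, which
gives cocommutativity. The counit is $\ep$.

The elements $e_\gamma$ form a basis of $A_0$. They are group-like by \eqref{fdelta} and invertible by
\eqref{finv}. So $A_0$ is a group algebra. A non-negatively graded bialgebra has an antipode as
soon as its component of degree $0$ has one.
\end{proof}

From now on $\CC$ is admissible, and all upper motives belong to $\CC$. By Proposition~\ref{phopf}
we have exact tensor functors
$$\Phi_U\colon\DD(\CC)\to D^b(A_U).$$
We write $V\le U$ if $\Phi_U(V)\ne0$. By \ref{nnum} this means that the variety of $V$ has a zero-cycle
of degree prime to $p$ over the function field of the variety of $U$.

\begin{lem}\label{lorder}
\begin{enumerate}
\item The relation $\le$ is a partial order on isomorphism classes of upper motives, with least element $\un$.
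\item The dual $U^\vee$ is a Tate twist of $U$.
\item If $W\{i\}$ is a summand of $U\otimes M$ with $M\in\CC$, then $U\le W$.
\item If $U\not\simeq\un$, then $p$ divides $\dim A_U$.
\item If $M\in\CC$ and $\Phi_U(M)$ contains a non-zero free submodule, then a Tate twist of $U$ is a
summand of $M$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $V\le U$, then $\Phi_U(V)_0$ has an element on which $\ep$ equals $1$. By Lemma~\ref{llift}
there is then $f\colon U\to V$ with $\ep f=\ep$. Conversely, such an $f$ forces $\Phi_U(V)\neq0$.
This gives transitivity, and antisymmetry follows from \eqref{finv}.

(2) Being indecomposable, $U^\vee$ has the form $V\{j\}$. Both $\Phi_U(V)$ and $\Phi_V(U)$ are non-zero,
so $V\simeq U$.

(3) We have $\Phi_W(U)\otimes\Phi_W(M)\ne0$.

(4) Tensor functors preserve the trace of $\id_U$, which lies in $\ff$. Since $\Phi_k(U)=0$, the
dimension of $\Phi_U(U)$ vanishes modulo $p$.

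(5) By Lemma~\ref{llift} there is $f\colon U\{j\}\to M$ with $\Phi_U(f)$ injective. By (2) its dual is a
morphism $f^\vee\colon M^\vee\to U\{j'\}$, and $\Phi_U(f^\vee)$ is surjective. Lifting a preimage of $e$, we get
$g\colon U\{j'\}\to M^\vee$ with $f^\vee g(e)=e$. By \eqref{finv} the morphism $f^\vee$ has a section, so
$f$ has a retraction.
\end{proof}

\section{Minimal complexes}\label{secmin}

Decompose the terms of a bounded complex over $\CC$ into summands $V\{i\}$ with $V$ upper. We say that such
a summand has \emph{type} $V$. The complex is called \emph{minimal} if no matrix entry of its differential
is an isomorphism. An entry which is an isomorphism can be removed, together with its source and target,
without changing the homotopy type. So every object of $K^b(\CC)$ is isomorphic to a minimal complex.

\begin{lem}\label{lmin}
Let $C$ be a minimal complex, and let $I$ be a set of upper motives containing $\un$ and closed under
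passing to smaller elements.
\begin{enumerate}
\item If $\Phi_V(C)$ is acyclic for all $V\in I$, then $C$ has no summand of a type in $I$.
\item If $\Phi_V(C)$ is quasi-isomorphic to $\ff$ for all $V\in I$, then $C$ has exactly one summand of
a type in $I$, namely $\un$ in degree $0$.
\end{enumerate}
\end{lem}
\begin{proof}
The complex $\Phi_\un(C)$ consists of the summands of type $\un$ and has zero differential. This settles
the claims for the type $\un$. Suppose that another type $V\in I$ occurs, and take $V$ minimal. Then
$\Phi_V(C)$ consists of free $A_V$-modules and, in case (2), of one summand $\ff$ in degree $0$. By minimality
of $C$ the entries between free summands lie in the radical of $A_V$. By Lemma~\ref{lorder}(4) the
socle of $A_V$ lies in the radical too.

Let $r$ be the highest and $s$ the lowest degree containing a free summand. The socle of a free summand
in degree $r$ consists of cycles. It can be hit by the differential only from the summand $\ff$, that is,
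only if $r=-1$. The generator of a free summand in degree $s$ is not a boundary. It is a cycle unless it
maps to the summand $\ff$, which requires $s=1$.

In case (1) this already gives non-zero homology. In case (2) the homology lies in degree $0$, so
$r\in\{-1,0\}$ and $s\in\{0,1\}$. Hence $r=s=0$. Then $\Phi_V(C)$ is concentrated in degree $0$ and
has dimension bigger than $1$, a contradiction.
\end{proof}

\begin{cor}\label{cinv}
Let $L\in\DD(\CC)$.
\begin{enumerate}
\item If $U\not\simeq\un$ and $\Phi_V(L)$ has one-dimensional total homology for all $V<U$, then $\Phi_U(L)$
is invertible in $\Stab(A_U)$.
\item If $\Phi_V(L)$ has one-dimensional total homology for all $V$, then $L$ is invertible.
\end{enumerate}
\end{cor}
\begin{proof}
Let $Z$ be the cone of the evaluation $L^\vee\otimes L\to\un$, and let $C$ be a minimal complex for $t(Z)$.
If $\Phi_V(L)$ has one-dimensional homology, then $\Phi_V(C)$ is acyclic. Apply Lemma~\ref{lmin}(1).
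In the first case $\Phi_U(C)$ is a complex of free modules. In the second case $C=0$, and so $Z=0$ by (W1).
\end{proof}

\section{Heller shifts of motives}\label{secheller}

Fix an upper motive $U\not\simeq\un$ and put $A=A_U$. Call $L,L'\in\DD(\CC)$ \emph{$U$-equivalent} if
$\Phi_U(L)\simeq\Phi_U(L')$ in $\Stab(A)$, and $\Phi_E(L)\simeq\Phi_E(L')$ for every field $E$ with
$\Phi_E(U)=0$. In particular, $U$-equivalent objects have the same homology under $\Phi_V$ for all
$V\not\ge U$. This relation is compatible with duality.

Let $P$ be an iterated extension of shifts of motives of types $\ge U$. Then $\Phi_U(P)$ vanishes in
$\Stab(A)$. Moreover, $\Phi_E(P)=0$ whenever $\Phi_E(U)=0$, since each $W\ge U$ admits a morphism
to $U$ compatible with $\ep$. So the cone of any morphism $P\to L$ is $U$-equivalent to $L$.

\begin{lem}\label{lcell}
Assume that $\Phi_U(L)$ has no homology in degrees $<i$. Let $\varphi\colon F\to H_i(\Phi_U(L))$ be a
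homomorphism from a free $A$-module. Then there are an object $L'$, $U$-equivalent to $L$, and an
exact triangle
$$F[i]\to\Phi_U(L)\to\Phi_U(L')$$
in $D^b(A)$ whose first arrow induces $\varphi$.
\end{lem}
\begin{proof}
Put $P=U\otimes L$, and let $C$ be a minimal complex for $t(P)$. By Lemma~\ref{lorder}(3) all its
summands have types $\ge U$. So $\Phi_U(C)$ is a complex of free modules whose differential has entries
in the radical. Its homology $A\otimes H_*(\Phi_U(L))$ vanishes in degrees $<i$. Since the lowest non-zero
term of such a complex contributes to homology, $\Phi_U(C_s)=0$ for $s<i$.

By (W2) the inclusion of the lowest term of $C$ comes from a morphism to $P$, and the weight complex of the
cone is $C$ with this term removed. Repeating this, we get an exact triangle $P'\to P\to P''$, where
$P'$ is an iterated extension of the $C_s[s]$ with $s<i$, and $t(P'')$ is the part of $C$ in degrees
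$\ge i$. One more application of (W2) gives a morphism $C_i[i]\to P''$.

Let $L''$ be the cone of the composite $P'\to U\otimes L\xrightarrow{\ep\otimes1}L$. It is $U$-equivalent
to $L$. As $\Phi_U(P')=0$, the morphisms $L\to L''$ and $P\to P''$ become isomorphisms in $D^b(A)$.
The morphism $\ep\otimes1$ induces $P''\to L''$. On $H_i\circ\Phi_U$ the composite $C_i[i]\to P''\to L''$
is the surjection
$$\Phi_U(C_i)\to A\otimes H_i(\Phi_U(L))\to H_i(\Phi_U(L)).$$
Lift $\varphi$ to $\Phi_U(C_i)$. By Lemma~\ref{llift} the lift comes from a morphism $M\to C_i$, where
$M$ is a sum of Tate twists of $U$. Take for $L'$ the cone of $M[i]\to L''$.
\end{proof}

\begin{prop}\label{prealize}
If $\Phi_U(L)\simeq\ff\{w\}[m]$ in $\Stab(A)$, then $L$ is $U$-equivalent to an object $L'$ with
$\Phi_U(L')\simeq\ff\{w\}[m]$ in $D^b(A)$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lcell} with $\varphi$ surjective. This kills the lowest homology module, say in degree
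$i$, and does not change the homology outside the degrees $i$ and $i+1$. So we can move all homology to degrees
$\ge m$. The same operation applied to $L^\vee$ kills the highest homology module and affects only the
next lower one. So we can concentrate the homology in degree $m$.

The remaining module is stably isomorphic to $\ff\{w\}$. Hence it is $\ff\{w\}\oplus F$ with $F$ free.
Apply Lemma~\ref{lcell} to the inclusion of $F$.
\end{proof}

The first part of the next lemma is Dade's theorem, in the form given to it in \cite{CN11}. We include
the reduction to the case of a finite group.

\begin{lem}\label{ldade}
Assume that $A$ is commutative.
\begin{enumerate}
\item Every invertible object of $\Stab(A)$ is isomorphic to some $\ff\{w\}[m]$.
\item If $\ff\simeq\ff\{w\}[m]$ in $\Stab(A)$ with $(w,m)\ne(0,0)$, then $A=\ff[h]/(h^q)$ for a
homogeneous element $h$.
\item If $A=\ff[h]/(h^q)$ and $\deg h=b$, then the pairs $(w,m)$ with $\ff\simeq\ff\{w\}[m]$ in $\Stab(A)$ are
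the multiples of $(qb,2)$ if $q>2$, and of $(b,1)$ if $q=2$.
\end{enumerate}
\end{lem}
\begin{proof}
A finite-dimensional commutative local Hopf algebra over $\ff$ is isomorphic, as an algebra, to
$\ff[x_1,\ldots,x_r]/(x_1^{q_1},\ldots,x_r^{q_r})$, where the $q_i>1$ are powers of $p$
\cite[14.4]{Wa79}. This is the group algebra of an abelian $p$-group.

(1) Forget the grading. We claim that a module $M$ is stably invertible if and only if $\dim M$ is prime
to $p$ and the stable endomorphism ring of $M$ is $\ff$. Both conditions are clearly necessary. If they hold,
then $M\otimes M^*=\ff\oplus N$, and every homomorphism $\ff\to N$ factors through a free module. The
image of such a homomorphism lies in $N\cdot\operatorname{soc}(A)$, and $\operatorname{soc}(A)$ kills all modules
without free summands. So the non-free part of $N$ has zero socle, and $N$ is free. This proves the claim.

The criterion does not involve the coproduct. Hence an invertible $A$-module $M$ is also an endotrivial
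module over an abelian $p$-group. By \cite{Da78} it is stably isomorphic to $\Omega^n\ff$ for some
$n\in\zz$. Restoring the grading, $\Omega^{-n}M$ is one-dimensional and so equals some $\ff\{w\}$.

(2) We have $\Omega^m\ff\simeq\ff\{w\}$. Thus $m\ne0$, and the ranks in the minimal free resolution of $\ff$
are bounded. These ranks are $\binom{n+r-1}{r-1}$, $n\ge0$, so $r=1$.

(3) The module $\Omega\ff=hA$ has dimension $q-1$, and $\Omega^2\ff=\ff\{qb\}$.
\end{proof}

We call $U\not\simeq\un$ \emph{periodic} if $A_U=\ff[h]/(h^q)$ with $h$ homogeneous. The pair from
Lemma~\ref{ldade}(3) is called the \emph{period} of $U$ and is denoted by $\pi_U$.

\section{The Picard group}\label{secpic}

If $L\in\DD(\CC)$ is invertible, then $\Phi_U(L)\simeq\ff\{w\}[m]$ for a unique pair
$\deg_U(L)=(w,m)$. This defines homomorphisms $\deg_U\colon\Pic\DD(\CC)\to\zz^2$.
For quadrics the first part of the following theorem is due to Bachmann \cite{Ba17}.

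\begin{thm}\label{tmain}
Let $\CC$ be an admissible category.
\begin{enumerate}
\item The homomorphisms $\deg_U$ are jointly injective. In particular, $\Pic\DD(\CC)$ is torsion-free.
\item Assume that all algebras $A_U$ are commutative. Then one can attach to every periodic $U$ an
invertible motive $L_U\in\DD(\CC)$ with
$$\deg_U(L_U)=\pi_U,\qquad\deg_V(L_U)=0\quad\text{for }V\not\ge U,$$
in such a way that $\un(1)$, $\un[1]$ and the $L_U$ form a basis of $\Pic\DD(\CC)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) If all degrees of $L$ vanish, then $t(L)\simeq\un$ by Lemma~\ref{lmin}(2), and $L\simeq\un$ by (W1).

(2) \emph{Construction.} Let $\CC_U\subset\CC$ be the smallest admissible subcategory containing $U$. We work
in $\DD(\CC_U)$. By (A3) it has finitely many upper motives $\ge U$. List them as $U=U_0,U_1,\ldots,U_r$,
so that $U_i\le U_j$ implies $i\le j$.

Let $\pi_U=(w,m)$. Since $\ff\simeq\ff\{w\}[m]$ in $\Stab(A_U)$, Proposition~\ref{prealize} gives an object
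$L_0$, $U$-equivalent to $\un$, with $\Phi_U(L_0)\simeq\ff\{w\}[m]$. Suppose that $L_{j-1}$ is constructed,
and that $\Phi_V(L_{j-1})$ has one-dimensional homology for $V=U_0,\ldots,U_{j-1}$ and for $V\not\ge U$. This
covers all $V<U_j$. By Corollary~\ref{cinv}(1) and Lemma~\ref{ldade}(1) we can apply
Proposition~\ref{prealize} at $U_j$. We get an object $L_j$, $U_j$-equivalent to $L_{j-1}$, such that
$\Phi_{U_j}(L_j)$ has one-dimensional homology. This step does not change the homology at
$U_0,\ldots,U_{j-1}$ or at any $V\not\ge U$ of $\CC$. By Corollary~\ref{cinv}(2) the object $L_U=L_r$ is invertible,
and it has the required degrees.

\emph{Independence.} Consider a relation between $\un(1)$, $\un[1]$ and some $L_U$. Applying $\deg_\un$, we
see that $\un(1)$ and $\un[1]$ do not occur in it. If $U$ is minimal among the motives which do occur, then
$\deg_U$ of the relation is a non-zero multiple of $\pi_U$. So the relation is trivial.

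\emph{Generation.} Let $L$ be invertible. By (A3) we may assume that $\CC$ has finitely many upper motives.
This is compatible with the construction, since $L_U\in\DD(\CC_U)$. Number the upper motives compatibly
with their order. After a twist and a shift we have $\deg_\un(L)=0$. Let $U$ be the first upper motive with
$\deg_U(L)\ne0$, and let $C$ be a minimal complex for $t(L)$. By Lemma~\ref{lmin}(2) the only summand of $C$
of a type $<U$ is $\un$ in degree $0$. So $\Phi_U(C)$ consists of free modules and one summand $\ff$ in
degree $0$, and therefore $\Phi_U(L)\simeq\ff$ in $\Stab(A_U)$.

By Lemma~\ref{ldade} the motive $U$ is periodic and $\deg_U(L)=n\pi_U$ for an integer $n$. The degrees of
$L\otimes L_U^{\otimes -n}$ vanish at $U$ and at all preceding upper motives. After finitely many such steps
all degrees vanish, and (1) applies.
\end{proof}

\begin{rem}\label{rcomm}
Suppose that every indecomposable object of $\CC$ is, up to twist, a summand of a tensor product of motives
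from a family $\{M_i\}$. If the image of $A_U$ in each $\End(\Phi_U(M_i))$ is commutative, then $A_U$ is commutative.
Indeed, by Proposition~\ref{phopf} it acts on the realization of a tensor product through the tensor
product of these images, and it acts faithfully on $\Phi_U(U)$.
\end{rem}

\section{Quadrics}\label{secquad}

Let $p=2$. Let $\CC$ be the category of direct summands of sums of Tate twists of motives of products
of smooth projective quadrics over $k$. Quadrics of dimension $0$ are allowed. Then $\DD(\CC)$ is the
category $\DQM(k)$.

\begin{lem}\label{lquad}
The category $\CC$ is admissible. If $U$ is an upper motive, $\mm$ is the radical of $A_U$ and $Q$ is a
quadric, then $\Phi_U(\Mot(Q))\cdot\mm^2=0$. In particular, $A_U$ is commutative.
\end{lem}
\begin{proof}
Let $Q$ have dimension $d$ and Witt index $i$ over a field $E$. Then $\Mot(Q_E)$ is the sum of the motives
$\un\{j\}\oplus\un\{d-j\}$, $0\le j<i$, and of a twist of the motive of an anisotropic quadric, possibly
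empty \cite{EKM}. By Springer's theorem the latter is numerically zero. This proves (A2) and shows that
$\dim\Phi_E(\Mot(Q))=2i$.

For (A1) we use the following results of Karpenko \cite{Ka10}. Let $G$ be a semisimple group which becomes
of inner type over a Galois extension $k'/k$ of $2$-power degree. Then the motive of a projective
$G$-homogeneous variety is a sum of twists of corestrictions of upper motives of projective
$G_l$-homogeneous varieties, where $k\subset l\subset k'$. Moreover, corestriction inside $k'/k$ preserves
indecomposability. By the nilpotence principle \cite{CM06} every endomorphism of such an
indecomposable summand is nilpotent or invertible. So these summands are upper motives in the sense
of~\ref{nupper}.

A connected component of a product of quadrics is a product of quadrics of positive dimension
over a multiquadratic extension of $k$. The above results apply to it, with $k'$ obtained by adjoining
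the square roots of the discriminants. This proves (A1). If we use only finitely many quadrics,
then $k'$ is fixed, and we meet only products of finitely many flag varieties. By the argument of
Lemma~\ref{lorder}(1) repeated factors do not change the upper motive. This proves (A3).

Now let $E$ be the function field of the variety of $U$, and put $W=\Phi_U(\Mot(Q))$. The $j$-th power of
the hyperplane class defines morphisms
$$\lambda_j\colon\Mot(Q)\to\un\{j\},\qquad \mu_j\colon\un\{d-j\}\to\Mot(Q)$$
over $k$. For $j<i$ both are numerically non-zero over $E$, since $Q_E$ contains a projective subspace of
dimension $j$. All composites $\lambda_{j'}\mu_j$ vanish, since $Q$ has degree $2$. As $\dim W=2i$, the span $S$
of the images of the $\mu_j$, $j<i$, is the common kernel of the $\lambda_j$, $j<i$. All these maps are
$A_U$-linear. Hence $W\mm\subset S$ and $S\mm=0$. The last claim follows from Remark~\ref{rcomm}.
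\end{proof}

\begin{thm}\label{tquad}
Let $k$ be a perfect field of characteristic different from $2$. Then $\Pic\DQM(k)$ is a free abelian group
with basis $\un(1)$, $\un[1]$ and the motives $L_U$, where $U$ runs through the non-Tate indecomposable
summands of motives of smooth projective quadrics over $k$, up to isomorphism and Tate twist.
\end{thm}
\begin{proof}
By Theorem~\ref{tmain} and Lemma~\ref{lquad} it remains to find the periodic upper motives. Let
$U\not\simeq\un$ and $A=A_U$.

If a twist of $U$ is a summand of $\Mot(Q)$, then $\mm^2=0$ by Lemma~\ref{lquad}. So $\mm$ is the socle of $A$,
and $A=\ff[h]/(h^2)$.

Conversely, let $A=\ff[h]/(h^q)$. A twist of $U$ is a summand of some $\Mot(Q_1\times\cdots\times Q_r)$.
Thus $A$ acts faithfully on $W_1\otimes\cdots\otimes W_r$, where $W_s=\Phi_U(\Mot(Q_s))$. We claim that $q=2$.
If $\deg h>0$, then $h$ is primitive, and so is $h^2$. Since $h^2$ kills every $W_s$, it kills their tensor
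product, and $h^2=0$. If $\deg h=0$, then $A$ is the group algebra of an abelian group. For every element $g$ of this
group $g^2=1+(g-1)^2$ acts trivially on each $W_s$, so $g^2=1$. As $h$ is a sum of elements $g-1$, again $h^2=0$.

The action on some $W_s$ is non-trivial. A homogeneous element $x\in W_s$ with $x\cdot h\ne0$ generates a free
submodule. By Lemma~\ref{lorder}(5) a twist of $U$ is a summand of $\Mot(Q_s)$.
\end{proof}

The same proof applies to the category generated by any set of quadrics. For an invertible $L$ write
$\Phi_E(L)\simeq\ff\{w_E(L)\}[m_E(L)]$.

\begin{cor}\label{croot}
Let $r\ge1$. An element $L\in\Pic\DQM(k)$ is an $r$-th power up to a twist and a shift if and only if
$m_E(L)\equiv m_k(L)\pmod r$ for all field extensions $E/k$.
\end{cor}
\begin{proof}
The condition is clearly necessary. Conversely, let $n_U$ be the exponent of $L_U$ in $L$. Suppose that $U$ is
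minimal with $n_U\not\equiv0\pmod r$, and let $E$ be the function field of its variety. The period of $U$ has the
form $(b,1)$. Hence $m_E(L)-m_k(L)\equiv n_U\pmod r$, and the condition fails.
\end{proof}

\begin{example}
Vishik \cite{Vi19} attaches to a projective quadric $Q$ an invertible motive $\det(Q)$, for which
$m_E(\det(Q))$ is the Witt index over $E$. Let $Q$ be given by the product of an $s$-fold Pfister form and
a form of even dimension. Then all its Witt indices are divisible by $2^s$ \cite{EKM}. So $\det(Q)$ has a
$2^s$-th root up to a twist and a shift.
\end{example}

\section{Rost motives}\label{secrost}

Let $p$ be any prime, and let $k$ be a field of characteristic $0$ containing a primitive $p$-th root of unity.
By a \emph{symbol} we mean a non-zero pure symbol $\alpha\in K^M_n(k)/p$ with $n\ge2$. Put
$b=(p^{n-1}-1)/(p-1)$. We use the following results of Rost and Voevodsky, see \cite{SJ06}, \cite{Vo11},
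\cite{KM13}.

There is a smooth projective geometrically irreducible \emph{norm variety} $X_\alpha$, which has a
zero-cycle of degree prime to $p$ over $E$ if and only if $\alpha_E=0$. Its motive has a summand $R_\alpha$,
the \emph{Rost motive}, such that
$$(R_\alpha)_E\simeq\un\oplus\un\{b\}\oplus\cdots\oplus\un\{(p-1)b\}\qquad\text{if }\alpha_E=0.$$

Let $\CC$ be the category of direct summands of sums of Tate twists of tensor products of Rost motives,
and put $\DRM(k)=\DD(\CC)$.

\begin{lem}\label{lrost}
The category $\CC$ is admissible, and all algebras $A_U$ are commutative. The periodic upper motives
are exactly the $R_\alpha$, and $A_{R_\alpha}=\ff[h]/(h^p)$ with $\deg h=b$.
\end{lem}
\begin{proof}
Property (A2) holds because $\Phi_E(R_\alpha)=0$ if $\alpha_E\ne0$.

Let $X$ be a product of norm varieties, and let $N$ be a summand of $\Mot(X)$ which splits over $k(X)$.
An endomorphism of $N$ which vanishes over $k(X)$ is nilpotent \cite{ViZ08}. So $N$ is a finite sum
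of motives all of whose endomorphisms are nilpotent or invertible. In particular, the tensor product of the
corresponding Rost motives has a summand $U$ which is an upper motive with variety $X$.

We show that every $N$ as above is a sum of twists of $U$; compare \cite{ViZ08}. Let $N\ne0$, and let
$x\in\Phi_U(N)_j$ be a non-zero element of lowest degree. The diagonal of $X$ gives
$\delta'\colon N\to U\otimes N$ with $(\ep\otimes1)\delta'=\id$, and so $\delta'(x)=e\otimes x$. Take $f$ and $g$
as in Lemma~\ref{llift}, and put
$$\lambda=g\delta'\colon N\to\un\{j\},\qquad f'=(1\otimes\lambda)\delta'\colon N\to U\{j\}.$$
Then $\ep f'f(e)=\lambda(x)=1$. By \eqref{finv} the motive $U\{j\}$ splits off $N$, and we conclude by induction
on the rank. This applies to the tensor product of the Rost motives and, after a twist, to its dual. Hence
$\CC$ is closed under duals and satisfies (A1). By the argument of Lemma~\ref{lorder}(1) the motive $U$
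depends only on the set of symbols involved, which gives (A3).

For $X=X_\alpha$ we have $U\not\simeq\un$. By Lemma~\ref{lorder}(4) the rank of $U$ is divisible by $p$, so
$U=R_\alpha$. A non-zero element $h\in A_{R_\alpha}$ of degree $b$ is primitive. Hence $h^i\ne0$ for $i<p$, and
$A_{R_\alpha}=\ff[h]/(h^p)$. The primitive elements of this algebra are the multiples of $h$.

Let $V$ be any upper motive. If $\Phi_V(R_\alpha)\ne0$, we identify it with $\Phi_{R_\alpha}(R_\alpha)$ by passing
to a common splitting field. The action of $A_V$ on it commutes with $h$, which is a single nilpotent Jordan
block. So $A_V$ acts by polynomials in $h$, and it is commutative by Remark~\ref{rcomm}.

Finally, let $V$ be periodic, say $A_V=\ff[y]/(y^q)$. The variety of $V$ is geometrically irreducible, so
$\deg y>0$ and $y$ is primitive. The primitive element $y^p$ kills all spaces $\Phi_V(R_\alpha)$, since
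they have dimension at most $p$. It therefore kills their tensor products, and $q=p$. For the same reason
$y$ must act non-trivially on some $\Phi_V(R_\alpha)$. Then $e\cdot y\ne0$, and
$$\delta(e\cdot y)=(e\otimes e)\cdot y=e\cdot y\otimes e+e\otimes e\cdot y.$$
So $y$ acts as a non-zero multiple of $h$, and $\Phi_V(R_\alpha)$ is a free $A_V$-module. By
Lemma~\ref{lorder}(5) we get $V\simeq R_\alpha$.
\end{proof}

Here the generators can be written down. Lift $h$ to a morphism $h\colon R_\alpha\{b\}\to R_\alpha$; such a
morphism is already visible in the two exact triangles for the Rost motive in \cite{Vo11}. Since
$\Hom(R_\alpha\{b\},\un)=0$, the morphism $\ep$ extends to the cone of $h$. Put
$$L_\alpha=\begin{cases}
\Cone\big(\Cone(R_\alpha\{b\}\xrightarrow{h}R_\alpha)\to\un\big),&\text{if $p$ is odd;}\\
\Cone(R_\alpha\xrightarrow{\ep}\un),&\text{if }p=2.
\end{cases}$$

\begin{thm}\label{trost}
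Let $k$ be a field of characteristic $0$ containing a primitive $p$-th root of unity. For every symbol $\alpha$
the motive $L_\alpha$ is invertible, and its isomorphism class depends only on the line $\ff\alpha$. The
group $\Pic\DRM(k)$ is free abelian with basis $\un(1)$, $\un[1]$ and the $L_\alpha$, where $\alpha$ runs through
the symbols of all degrees $n\ge2$, up to multiplication by $\ff^\times$.
\end{thm}
\begin{proof}
If $\alpha_E\ne0$, then $\Phi_E(L_\alpha)\simeq\ff$. If $\alpha_E=0$, then $\Phi_E(L_\alpha)$ is $\ff\{pb\}[2]$ for
odd $p$ and $\ff\{b\}[1]$ for $p=2$. So $L_\alpha$ is invertible by Corollary~\ref{cinv}(2). The only upper motives
of $\CC_{R_\alpha}$ are $\un$ and $R_\alpha$. By Theorem~\ref{tmain}(1), applied to this category, $L_\alpha$ is
isomorphic to the motive $L_{R_\alpha}$ of Theorem~\ref{tmain}(2).

In view of Lemma~\ref{lrost} it remains to see that $R_\alpha\simeq R_\beta$ if and only if
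$\ff\alpha=\ff\beta$. Proportional symbols have the same splitting fields, so their Rost motives are
isomorphic by Lemma~\ref{lorder}(1). Conversely, if $R_\alpha\simeq R_\beta$, then $\alpha$ and $\beta$ have the same degree $n$
and the same splitting fields. By \cite{MS10} an element of $K_n^M(k)/p$ which vanishes over all splitting
fields of $\alpha$ is a multiple of $\alpha$.
\end{proof}

\begin{rem}
For $p=2$ the motive $R_\alpha$ is the motive of an affine Pfister quadric (\cite{HK01}, \cite{PS17}), so
$L_\alpha[-1]$ is the reduced motive of this quadric. Its invertibility is known \cite{Ba17}. In this
case the new content of Theorem~\ref{trost} is that these spheres generate the whole group $\Pic\DRM(k)$
modulo Tate motives.
\end{rem}

\begin{thebibliography}{ViZ08}

\bibitem[Ao20]{Ao20} {\sc K.~Aoki}, The weight complex functor is symmetric monoidal,
{\it Adv. Math.} {\bf 368} (2020), 107145.

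\bibitem[Ba17]{Ba17} {\sc T.~Bachmann}, On the invertibility of motives of affine quadrics,
{\it Doc. Math.} {\bf 22} (2017), 363--395.

\bibitem[BV18]{BV18} {\sc T.~Bachmann, A.~Vishik}, Motivic equivalence of affine quadrics,
{\it Math. Ann.} {\bf 371} (2018), 741--751.

\bibitem[Bo10]{Bo10} {\sc M.~Bondarko}, Weight structures vs. $t$-structures; weight filtrations, spectral
sequences, and complexes (for motives and in general), {\it J. K-Theory} {\bf 6} (2010), 387--504.

\bibitem[Bo11]{Bo11} {\sc M.~Bondarko}, $\zz[1/p]$-motivic resolution of singularities,
{\it Compos. Math.} {\bf 147} (2011), 1434--1446.

\bibitem[CN11]{CN11} {\sc J.~Carlson, D.~Nakano}, Endotrivial modules for finite group schemes,
{\it J. reine angew. Math.} {\bf 653} (2011), 149--178.

\bibitem[CM06]{CM06} {\sc V.~Chernousov, A.~Merkurjev}, Motivic decomposition of projective homogeneous
varieties and the Krull--Schmidt theorem, {\it Transform. Groups} {\bf 11} (2006), 371--386.

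\bibitem[Da78]{Da78} {\sc E.~Dade}, Endo-permutation modules over $p$-groups, II,
{\it Ann. Math.} {\bf 108} (1978), 317--346.

\bibitem[DP82]{DP82} {\sc T.~tom Dieck, T.~Petrie}, Homotopy representations of finite groups,
{\it Publ. Math. IH\'ES} {\bf 56} (1982), 129--169.

\bibitem[EKM]{EKM} {\sc R.~Elman, N.~Karpenko, A.~Merkurjev}, The algebraic and geometric theory of
quadratic forms, {\it Colloquium Publications}, vol.~56, AMS, 2008.

\bibitem[Hu05]{Hu05} {\sc P.~Hu}, On the Picard group of the stable $\mathbb A^1$-homotopy category,
{\it Topology} {\bf 44} (2005), 609--640.

\bibitem[HK01]{HK01} {\sc P.~Hu, I.~Kriz}, Some remarks on Real and algebraic cobordism,
{\it $K$-Theory} {\bf 22} (2001), 335--366.

\bibitem[Ka10]{Ka10} {\sc N.~Karpenko}, Upper motives of outer algebraic groups, in {\it Quadratic forms,
linear algebraic groups, and cohomology}, Dev. Math., vol.~18, Springer, 2010, 249--258.

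\bibitem[Ka13]{Ka13} {\sc N.~Karpenko}, Upper motives of algebraic groups and incompressibility of
Severi--Brauer varieties, {\it J. reine angew. Math.} {\bf 677} (2013), 179--198.

\bibitem[KM13]{KM13} {\sc N.~Karpenko, A.~Merkurjev}, On standard norm varieties,
{\it Ann. Sci. \'Ec. Norm. Sup\'er.} (4) {\bf 46} (2013), 175--214.

\bibitem[LS25]{LS25} {\sc A.~Lavrenov, P.~Sechin}, Invertible Morava motives in quadrics,
Preprint 2025, {\tt arXiv:2504.20029}.

\bibitem[MS10]{MS10} {\sc A.~Merkurjev, A.~Suslin}, Motivic cohomology of the simplicial motive of a Rost
variety, {\it J. Pure Appl. Algebra} {\bf 214} (2010), 2017--2026.

\bibitem[Mi25]{Mi25} {\sc S.~K.~Miller}, The classification of endotrivial complexes,
{\it Adv. Math.} {\bf 478} (2025).

\bibitem[PS17]{PS17} {\sc V.~Petrov, N.~Semenov}, Rost motives, affine varieties, and classifying spaces,
{\it J. London Math. Soc.} {\bf 95} (2017), 895--918.

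\bibitem[PS21]{PS21} {\sc V.~Petrov, N.~Semenov}, Hopf-theoretic approach to motives of twisted flag
varieties, {\it Compos. Math.} {\bf 157} (2021), 963--996.

\bibitem[Ri89]{Ri89} {\sc J.~Rickard}, Derived categories and stable equivalence,
{\it J. Pure Appl. Algebra} {\bf 61} (1989), 303--317.

\bibitem[SJ06]{SJ06} {\sc A.~Suslin, S.~Joukhovitski}, Norm varieties,
{\it J. Pure Appl. Algebra} {\bf 206} (2006), 245--276.

\bibitem[Vi19]{Vi19} {\sc A.~Vishik}, Affine quadrics and the Picard group of the motivic category,
{\it Compos. Math.} {\bf 155} (2019), 1500--1520.

\bibitem[Vi22]{Vi22} {\sc A.~Vishik}, Isotropic motives,
{\it J. Inst. Math. Jussieu} {\bf 21} (2022), 1271--1330.

\bibitem[ViZ08]{ViZ08} {\sc A.~Vishik, K.~Zainoulline}, Motivic splitting lemma,
{\it Doc. Math.} {\bf 13} (2008), 81--96.

\bibitem[Vo11]{Vo11} {\sc V.~Voevodsky}, On motivic cohomology with $\zz/l$-coefficients,
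{\it Ann. Math.} {\bf 174} (2011), 401--438.

\bibitem[Wa79]{Wa79} {\sc W.~Waterhouse}, Introduction to affine group schemes,
{\it Graduate Texts in Mathematics}, vol.~66, Springer, 1979.

\end{thebibliography}
\end{document}
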